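\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}[1]{\boldsymbol{#1}}

\begin{document}
\title{Parameterized Algorithms for Integer Programs with Hidden Block Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Integer programs with a block structure are fixed-parameter tractable. This has long been known for $n$-fold and $2$-stage stochastic programs, and was recently proved for $4$-block programs. The algorithms need to see the blocks, however, and row operations can hide them. Hidden structure was known to be recoverable for small primal and small dual treedepth, but not for $4$-block matrices or for small incidence treedepth.

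We settle both remaining cases. We give a fixed-parameter algorithm for every integer program whose matrix is row-equivalent to a $4$-block matrix or, more generally, to a matrix of small primal or dual treedepth and small entries with a few arbitrary columns appended. A $4$-block form can even be recovered with no loss in the block dimensions or in the size of the entries.

For incidence treedepth, not even approximate recovery is possible unless $\mathsf{P}=\NP$. It is \NP-hard to tell matrices that have a form with incidence treedepth $7$ and entries in $\{-1,0,1\}$ from matrices all of whose forms have polynomially large treedepth or polynomially large entries.
\end{abstract}

\section{Introduction}
Block structure is one of the main sources of tractability in integer programming. We consider the problem
\begin{equation}\label{IP}
\min\{f(\ve x) \mid A\ve x=\ve b,\ \ve l\le \ve x\le \ve u,\ \ve x\in\Z^n\}\,, \tag{IP}
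\end{equation}
where $A\in\Q^{m\times n}$, $\ve b\in\Q^m$, $\ve l,\ve u\in\Z^n$, and $f$ is a separable convex function given by a comparison oracle. An algorithm is \emph{fixed-parameter tractable} (\FPT) for a parameter $k$ if its running time is a function of $k$ times a polynomial in the input length.

Three graphs describe the structure of $A$. The \emph{incidence graph} joins row $i$ to column $j$ whenever $A_{ij}\neq0$. The \emph{primal graph} joins two columns, and the \emph{dual graph} two rows, whenever they have a common neighbor in the incidence graph. We write $\td_I(A)$, $\td_P(A)$ and $\td_D(A)$ for their treedepths. For integral $A$, problem~\eqref{IP} is \FPT{} parameterized by the largest absolute entry $\|A\|_\infty$ and $\min\{\td_P(A),\td_D(A)\}$~\cite{KLO,EHKKLO}. It is \NP-hard for constant $\|A\|_\infty$ and $\td_I(A)$~\cite{EGKOPW}.

Between these lie the $4$-block matrices~\cite{HKW}. A \emph{$4$-block matrix of format $(p,r,s,t,a)$} is an integer matrix with entries in $[-a,a]$ that can be permuted into the shape
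\[
\begin{pmatrix}
A_0&B_1&\cdots&B_\ell\\
C_1&D_1&&\\
\vdots&&\ddots&\\
C_\ell&&&D_\ell
\end{pmatrix}.
\]
Here $A_0$ has at most $r$ rows and $p$ columns, which are called \emph{global}, and each \emph{block} $D_i$ has at most $s$ rows and $t$ columns, possibly none. The cases $p=0$ and $r=0$ are the $n$-fold and the $2$-stage stochastic matrices. Jansen, Ohnesorge and Wambsganz~\cite{JOW} and Kouteck\'y, Lassota and Ligthart~\cite{KLL} recently proved that $4$-block programs are \FPT. The latter algorithm handles every integer matrix $(C~N)$ in which $C$ consists of a few arbitrary columns and $N$ has small entries and small primal or dual treedepth.

All these parameters depend on how the equations are written. Call two matrices \emph{row-equivalent} if they have the same row space. Such matrices describe the same programs, yet one may be sparse and the other dense with huge entries. Chan et al.~\cite{CCKKP} and Bria\'nski et al.~\cite{BKKPS} therefore designed \FPT{} \emph{preconditioners}, which find a row-equivalent matrix with small entries and small dual or primal treedepth if there is one. Bria\'nski et al.\ also characterized the smallest incidence treedepth of a row-equivalent matrix. To our knowledge, it has remained open whether there is a preconditioner for incidence treedepth, or even for $4$-block matrices.

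We answer both questions. The following notion depends only on the row space. Say that $A$ is \emph{$(p,d,a)$-structured} if $\ker A$ has a subspace of codimension at most $p$ that is the kernel of an integer matrix $N$ with $\|N\|_\infty\le a$ and $\min\{\td_P(N),\td_D(N)\}\le d$. This covers every matrix row-equivalent to some $(C~N)$ as above: take the subspace on which the variables of $C$ vanish. In particular, a matrix row-equivalent to a $4$-block matrix of format $(p,r,s,t,a)$ is $(p,r+s+1,a)$-structured. Our main result is:

\begin{theorem}\label{thm:main}
\eqref{IP} with a $(p,d,a)$-structured matrix is \FPT{} parameterized by $p$, $d$ and $a$.
\end{theorem}

The matrix $N$ is not part of the input, and the entries of $A$ are unrestricted. We prove Theorem~\ref{thm:main} by rewriting the program, with a few new variables, in a form accepted by the algorithm of~\cite{KLL}. The main step is to find a substitute for $N$.

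\begin{theorem}\label{thm:kernel}
There is an \FPT{} algorithm that, given $A$ and parameters $p,d,a$, either correctly reports that $A$ is not $(p,d,a)$-structured, or finds an integer matrix $N'$ with $\ker N'\subseteq\ker A$ such that $\dim\ker A-\dim\ker N'$, $\|N'\|_\infty$ and $\min\{\td_P(N'),\td_D(N')\}$ are bounded by a function of $p,d,a$.
\end{theorem}

For the classes treated in~\cite{CCKKP,BKKPS}, the standard forms $A_B^{-1}A$ have bounded numerators and denominators. This fails for $4$-block matrices: the equations $x_1=\dots=x_n=y$ and $z=\sum_ix_i$ force $y=z/n$. We use such large numbers to locate the global columns. The hidden matrix $N$ cannot produce them, so each large vector that we set aside uses up one of the $p$ dimensions by which $A$ and $N$ differ.

Let us record two consequences. The first extends the tractability of matrices with short circuits~\cite{BKKPS}. The second shows that the choice of a lattice basis does not matter either.

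\begin{corollary}\label{cor:circuits}
\eqref{IP} is \FPT{} parameterized by $k$ if deleting some $k$ columns of $A$ leaves a matrix all of whose circuits have $\ell_1$-norm at most $k$.
\end{corollary}

\begin{corollary}\label{cor:unimodular}
Consider a system $(C~N)\ve\xi\le\ve b'$, $\ve l\le\ve\xi\le\ve u$ with integer data, where $C$ has $p$ columns, $\|N\|_\infty\le a$ and $\min\{\td_P(N),\td_D(N)\}\le d$. Let $G\ve x\le\ve b$ arise from it by an unknown unimodular substitution $\ve\xi=U\ve x$ and an unknown reordering of the inequalities. Then linear optimization over the integer solutions of $G\ve x\le\ve b$ is \FPT{} parameterized by $p$, $d$ and $a$.
\end{corollary}

\medskip
Theorem~\ref{thm:kernel}, like the preconditioners of~\cite{CCKKP,BKKPS}, may return larger entries than necessary. For $4$-block matrices we can avoid any loss.

\begin{theorem}\label{thm:exact}
Deciding whether a rational matrix is row-equivalent to a $4$-block matrix of format $(p,r,s,t,a)$, and finding one if so, is \FPT{} parameterized by the format.
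\end{theorem}

\medskip
Finally, we show that these results do not extend to incidence treedepth. The \emph{height} of a rational matrix is the largest absolute value of a numerator or denominator among its entries, written in lowest terms.

\begin{theorem}\label{thm:hard}
Given $A\in\{-1,0,1\}^{m\times n}$, it is \NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $A$ is row-equivalent to a matrix with entries in $\{-1,0,1\}$ and incidence treedepth at most $7$.
\item Every matrix of height at most $n^{1/9}$ that is row-equivalent to $A$ has incidence treewidth, and hence incidence treedepth, at least $n^{1/9}$.
\end{enumerate}
\end{theorem}

Thus, unless $\mathsf P=\NP$, there is no preconditioner for incidence treedepth $d$ and entries bounded by $a$. This holds even if it may take time $n^{g(d,a)}$ and return treedepth and entries as large as $g(d,a)$, for an arbitrary function $g$.

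\subsection*{Related Work}
The search for structure behind row operations goes back at least to the recognition of hidden network matrices~\cite{BC}. The closest work is~\cite{CCKKP,BKKPS}, which gives the case $p=0$ of Theorems~\ref{thm:main} and~\ref{thm:kernel}; we use that case as a subroutine. Bria\'nski et al.~\cite{BKKPS} also show that the associated matroid depth parameters are \NP-hard to compute. There the depth is part of the input, whereas in Theorem~\ref{thm:hard} it is a constant.

Large entries in global columns were first studied by Cslovjecsek et al.~\cite{CKLPP}, and the algorithm of~\cite{KLL} builds on the framework of Ligthart~\cite{Ligthart}. Dvo\v r\'ak et al.~\cite{DEGKO} find $4$-block structure that is hidden only by permutations. They also group equal blocks into types, as we do in Section~\ref{sec:exact}. That section further uses the iterative compression technique of Reed, Smith and Vetta~\cite{RSV}. Our hardness proof borrows from Eiben et al.~\cite{EGKOPW} the device of expressing a prime coefficient through that many copies of a variable.

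\section{Preliminaries}
Vectors are set in boldface, $[n]=\{1,\dots,n\}$, and $d,a\ge1$ throughout. We write $\row(A)$ for the row space of $A$ and $A_S$ for the submatrix on a set $S$ of columns. A \emph{basis} of $A$ is a maximal set of linearly independent columns. Within a proof, \emph{bounded} means bounded by a computable function of the parameters.

\subsection{Elementary Vectors}
For a subspace $U\subseteq\Q^n$ and $S\subseteq[n]$, let $U[S]$ be the space of vectors of $U$ supported in $S$. A vector $\ve v\in U$ is \emph{elementary} if its entries are coprime integers and $\dim U[\supp\ve v]=1$. The elementary vectors of $\ker A$ are the \emph{circuits} of $A$. Let $c(U)$ be the largest $\ell_1$-norm of an elementary vector, with $c(\{\ve0\})=1$. Every $U[S]$ is spanned by the elementary vectors it contains, so
\begin{equation}\label{eq:support}
|\supp\ve v|\le c(U)\cdot\dim U[S]\qquad\text{for all }\ve v\in U[S].
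\end{equation}

Suppose that $G$ has independent rows, $\ve v$ is elementary in $\row(G)$, and $v_i\ne0$. The columns outside $\supp\ve v$ have rank $\rank G-1$, so some basis $B$ satisfies $B\cap\supp\ve v=\{i\}$. For this basis,
\begin{equation}\label{eq:pivot}
\ve v/v_i\ \text{ is a row of }\ G_B^{-1}G.
\end{equation}
Conversely, every row of a matrix $G_B^{-1}G$ is a multiple of an elementary vector.

\begin{lemma}\label{lem:private}
Let $U$ be spanned by integer vectors of $\ell_1$-norm at most $c$, each of which has a \emph{private} coordinate, at which it alone is non-zero. If every elementary vector of $U$ has at most $h$ non-zero entries, then $c(U)\le hc^h$.
\end{lemma}
\begin{proof}
Because of the private coordinates, an elementary vector $\ve v$ is a combination of at most $h$ of the given vectors. Let these be the rows of $G$. Then $\ve v$ is elementary in $\row(G)$. By~\eqref{eq:pivot} and Cramer's rule, some non-zero multiple of $\ve v$ has as its entries zeros and signed maximal minors of $G$. These are integers of absolute value at most $c^h$, so $\|\ve v\|_\infty\le c^h$. \qed
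\end{proof}

\subsection{Matrices of Small Treedepth}
The \emph{treedepth} of the empty graph is $0$, and that of a disconnected graph is the maximum over its components. For a connected graph it is one plus the smallest treedepth obtained by deleting a vertex. We use four known results.

\begin{lemma}[{\cite{KLO}; see \cite[Theorem 9]{BKKPS}}]\label{lem:dualbound}
For an integer matrix $N$, the number $c(\ker N)$ is bounded in terms of $\td_D(N)$ and $\|N\|_\infty$.
\end{lemma}

\begin{lemma}[{Brand, Kouteck\'y and Ordyniak~\cite[Theorem 2]{BKO}}]\label{lem:frac}
Let $N$ be an integer matrix with independent rows and let $B$ be a basis. Then the denominators of $N_B^{-1}$ are bounded in terms of $\td_P(N)$ and $\|N\|_\infty$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 5, 6 and 8]{BKKPS}}]\label{lem:bkkps}
Let $A$ be a rational matrix.
\begin{enumerate}
\item If $c(\ker A)\le c$, then $A$ is row-equivalent to an integer matrix with dual treedepth at most $c^2$ and entries bounded in terms of $c$.
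\item There is an \FPT{} algorithm with parameters $d,a$ that either correctly reports that $A$ is not row-equivalent to an integer matrix $N$ with $\td_P(N)\le d$ and $\|N\|_\infty\le a$, or finds a row-equivalent integer matrix with primal treedepth at most $d$ and entries bounded in terms of $d,a$. The same holds for dual treedepth.
\end{enumerate}
\end{lemma}
These theorems are stated in~\cite{BKKPS} for rational entries of bounded encoding length. Multiplying by a common denominator gives the form above.

\begin{lemma}[{\cite[Section 3]{KLL}}]\label{lem:kll}
For a given integer matrix $A=(C~N)$, problem~\eqref{IP} is \FPT{} parameterized by the number of columns of $C$, by $\|N\|_\infty$ and by $\min\{\td_P(N),\td_D(N)\}$.
\end{lemma}
As in~\cite{KLL}, the time for solving~\eqref{IP} counts arithmetic operations and oracle calls.

\subsection{Components}
For a set $S$ of columns of $A$, let
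\[
\lambda_A(S)=\rank A_S+\rank A_{[n]\setminus S}-\rank A\,.
\]
This non-negative number depends only on $\row(A)$. The minimal non-empty sets with $\lambda_A=0$ are the \emph{components} of $A$. We use the following standard facts~\cite{Oxley}. The components partition $[n]$ and can be found in polynomial time. The space $\row(A)$ is the direct sum of the spaces $\row(A)[P]$ over the components $P$, and $\lambda_A(S)=\sum_P\lambda_A(S\cap P)$.

Say that $S$ \emph{splits} $P$ if $P$ meets both $S$ and its complement. Then $S$ splits at most $\lambda_A(S)$ components. To \emph{erase} a row or column is to replace its entries by zeros; an erased column is a component by itself.

\begin{lemma}\label{lem:split}
Let $A_1$ and $A_2$ arise from two row-equivalent matrices by erasing at most $\delta$ rows and columns in total. Then every union of components of $A_2$ splits at most $\delta$ components of $A_1$. Moreover, all but at most $2\delta$ components of $A_1$ are contained in a component of $A_2$.
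\end{lemma}
\begin{proof}
Erasing a column lowers $\rank A$ and one of the other two ranks by at most one each. Erasing a row lowers each of the three ranks by at most one, and lowers none unless it lowers $\rank A$. In both cases $\lambda(S)$ changes by at most one. Hence $\lambda_{A_2}(S)=0$ implies $\lambda_{A_1}(S)\le\delta$, which is the first claim.

For the second, put each component of $A_2$ into $S$ independently with probability $1/2$. A set that meets two of these components is split with probability at least $1/2$. By the first claim, at most $2\delta$ components of $A_1$ are such sets. \qed
\end{proof}

\section{Recovering the Global Columns}
We first need a primal counterpart of Lemma~\ref{lem:dualbound}.

\begin{lemma}\label{lem:primalbound}
For an integer matrix $N$, the number $c(\row(N))$ is bounded in terms of $\td_P(N)$ and $\|N\|_\infty$.
\end{lemma}
\begin{proof}
Let $U=\row(N)$ and let $\ve v$ be elementary in $U$. We show by induction on $d$ that $\td_P(N)\le d$ implies $|\supp\ve v|\le2^d-1$. The case $d=0$ is vacuous. The support of $\ve v$ lies in one connected component of the primal graph, so we may assume that this graph is connected. Delete a column $e$ that lowers its treedepth, call the resulting row space $U'$, and put $S=\supp\ve v\setminus\{e\}$. As $\dim U[S]\le1$, we have $\dim U'[S]\le\dim U[S\cup\{e\}]\le2$. So $S$ is covered by the supports of at most two elementary vectors of $U'$, and $|\supp\ve v|\le2(2^{d-1}-1)+1$.

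To bound the entries, drop dependent rows of $N$ and let $g$ be the bound of Lemma~\ref{lem:frac}. By~\eqref{eq:pivot}, the vector $g!\,\ve v/v_i$ is integral whenever $v_i\neq0$. The entries of $\ve v$ are coprime, so $v_i$ divides $g!$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:kernel}]
Let $c$ be a common bound from Lemmas~\ref{lem:dualbound} and~\ref{lem:primalbound} for treedepth $d$ and entries at most $a$. We describe one procedure for each kind of treedepth and run both. Each is analyzed under the assumption that a matrix $N$ of its kind exists. A procedure is aborted if it exceeds a bound derived from that assumption, or if the algorithm of Lemma~\ref{lem:bkkps} rejects. If both abort, then $A$ is not $(p,d,a)$-structured.

\smallskip\noindent\emph{Dual treedepth.}
Let $K=\ker A$ and $K_0=\ker N$, so that $c(K_0)\le c$ and $\dim K/K_0\le p$. Fix a basis $B$ of $A$. A vector of $K$ is determined by its entries outside $B$, and these can be chosen freely. For $j\notin B$, let $\ve x^j\in K$ be $1$ at $j$ and $0$ at all other coordinates outside $B$.

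Start with $J=\emptyset$ and process the columns $j\notin B$ in any order. For the current $j$, look for an integer vector
\[
\ve u^j\in K[B\cup J\cup\{j\}]\quad\text{with}\quad u^j_j\ne0\quad\text{and}\quad\|\ve u^j\|_1\le c\,.
\]
It suffices to try the $(2c+1)^{|J|+1}$ possible values on $J\cup\{j\}$. If there is no such vector, add $j$ to $J$.

The vectors $\ve x^l$, $l\in J$, remain independent modulo $K_0$. Indeed, suppose that $\ve x^j$ depends on them modulo $K_0$. Then $K_0[B\cup J\cup\{j\}]$ contains a vector that is non-zero at $j$, and hence an elementary one. So the search succeeds and $j$ is not added. It follows that $|J|\le p$ throughout.

Let $K'$ be the span of the vectors $\ve u^j$ that were found. Each $\ve u^j$ has the private coordinate $j$, so $K'$ has codimension $|J|\le p$ in $K$. We claim that $c(K')$ is bounded. Choose at most $p$ of the $\ve u^j$ that span $K'$ modulo $K_0$, and let $Z$ be the union of their supports. Then $|Z|\le pc$. Let $\ve v$ be elementary in $K'$, with support $S$. Since $\dim K'[S]=1$,
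\[
\dim K_0[S\cup Z]\le\dim K[S\cup Z]\le\dim K'[S\cup Z]+p\le1+pc+p\,.
\]
Outside $Z$, the vector $\ve v$ agrees with a vector of $K_0[S\cup Z]$. By~\eqref{eq:support} we get $|S|\le pc+c(1+pc+p)$, and Lemma~\ref{lem:private} proves the claim. Applying both parts of Lemma~\ref{lem:bkkps} to any matrix with kernel $K'$ yields $N'$.

\smallskip\noindent\emph{Primal treedepth.}
For $X\subseteq[n]$, let $W^X$ and $W_0^X$ be the row spaces of $A$ and $N$ after the columns in $X$ are deleted. Then $W^X$ is a subspace of $W_0^X$ of some codimension $\delta(X)\le p$. Lemma~\ref{lem:primalbound} gives $c(W_0^X)\le c$.

Let $\ve v$ be elementary in $W^X$, with support $S$. Then $\dim W_0^X[S]\le p+1$, so $|S|\le(p+1)c$ by~\eqref{eq:support}. Suppose that $\|\ve v\|_1>c$. Then $\ve v$ is not elementary in $W_0^X$, which means that $\dim W_0^X[S]\ge2$, whereas $\dim W^X[S]=1$. Deleting the coordinates in $S$ lowers the dimension of a space $U$ by exactly $\dim U[S]$. Hence $\delta(X\cup S)<\delta(X)$.

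Start with $X=\emptyset$. Compute the reduced row echelon basis of $W^X$ and scale its members to elementary vectors. If one of them has $\ell_1$-norm above $c$, add its support to $X$ and repeat. This happens at most $p$ times, so in the end $|X|\le p(p+1)c$. The pivot columns of the final basis are private coordinates, so $c(W^X)$ is bounded by Lemma~\ref{lem:private}.

We claim that $W^X$ is the row space of an integer matrix with bounded entries and primal treedepth at most $(p+1)d$. Choose at most $p$ rows of $N$ that form a basis of $\row(N)$ modulo $\row(A)$. Adding suitable combinations of them to the other rows of $N$ gives a spanning set of $\row(A)$. The support of a row of $N$ is a clique of the primal graph, and so has size at most $d$. We have thus changed at most $pd$ columns, and the spanning set has primal treedepth at most $pd+d$. Now delete the columns in $X$, and replace each row by elementary vectors of $W^X$ that lie within its support and span it. This adds no edge to the primal graph and bounds the entries by $c(W^X)$, proving the claim.

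Part 2 of Lemma~\ref{lem:bkkps} now finds a matrix with row space $W^X$, bounded entries and bounded primal treedepth. Let $N'$ be its direct sum with the identity matrix on $X$. Then $\ker N'$ consists of the vectors of $\ker A$ that vanish on $X$, and its codimension is at most $|X|$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Compute $N'$ by Theorem~\ref{thm:kernel}. Using Hermite normal forms~\cite{Schrijver}, find an integer solution $\ve x^0$ of $A\ve x=\ve b$; if there is none, the program is infeasible. In the same way, find a matrix $C$ whose columns are a basis of the lattice $N'(\ker A\cap\Z^n)$. It has $\dim\ker A-\dim\ker N'$ columns, a bounded number. For $\ve x\in\Z^n$,
\[
A\ve x=\ve b\quad\Longleftrightarrow\quad C\ve y+N'\ve x=N'\ve x^0\ \text{ for some integer vector }\ve y\,.
\]
The forward direction holds by the choice of $C$. For the converse, write $C\ve y=N'\ve z$ with $\ve z\in\ker A$. Then $\ve z+\ve x-\ve x^0\in\ker N'\subseteq\ker A$.

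The columns of $C$ are independent, so the bounds on $\ve x$ yield bounds on $\ve y$ of polynomial encoding length. Lemma~\ref{lem:kll} solves the resulting program with matrix $(C~N')$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:circuits}]
By part 1 of Lemma~\ref{lem:bkkps}, the remaining columns form a matrix row-equivalent to one with bounded entries and bounded dual treedepth. So $A$ is $(k,d,a)$-structured for bounded $d$ and $a$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:unimodular}]
We pass to the slack vector $\ve\sigma=\ve b-G\ve x$. Up to order, it consists of $\ve\sigma_1=\ve\xi-\ve l$, $\ve\sigma_2=\ve u-\ve\xi$ and $\ve\sigma_3=\ve b'-(C~N)\ve\xi$. Hence $\ve\sigma$ is integral if and only if $\ve x$ is, and the objective is an affine function of $\ve\sigma$. Compute a matrix $A$ whose kernel is the column space of $G$. The constraints become $A\ve\sigma=A\ve b$ and $\ve\sigma\ge\ve0$, and linear programming supplies upper bounds on $\ve\sigma$.

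The kernel of $A$ is also defined by $\ve\sigma_1+\ve\sigma_2=\ve0$ and $(C~N)\ve\sigma_1+\ve\sigma_3=\ve0$. Delete from this system the $p$ columns that contain $C$. The primal and dual graphs of the rest arise from those of $N$ by adding pairwise non-adjacent vertices whose neighborhoods are cliques. This raises the treedepth by at most one. So $A$ is $(p,d+1,a)$-structured, and Theorem~\ref{thm:main} applies. \qed
\end{proof}

\section{Recovering a 4-Block Form Exactly}\label{sec:exact}
Fix a format $(p,r,s,t,a)$ and let $k$ be its largest entry. A \emph{solution} for $A$ is a row-equivalent $4$-block matrix of this format with independent rows. Independence is no restriction, because dropping rows preserves the format.

The existence of a solution can depend on the exact number of blocks. For instance, the equation $z=ny$ can be rewritten with small coefficients if enough blocks supply copies of $y$. We therefore describe a solution by a bounded amount of data and a vector of block multiplicities, and find the multiplicities by integer programming. We start from an approximate decomposition.

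\begin{lemma}\label{lem:compress}
Suppose we are given $A$ and at most $2k+2$ rows and columns whose erasure leaves a matrix $A_1$ with components of size at most $k$. Then finding a solution for $A$, or deciding that there is none, is \FPT{} parameterized by $k$.
\end{lemma}
\begin{proof}
Let $W=\row(A)$, and call the components of $A_1$ \emph{petals}. Two petals are \emph{twins} if exchanging their coordinates along some bijection maps $W$ to itself. This can be tested by trying all bijections. It defines an equivalence relation, because a conjugate of one such exchange by another also preserves $W$.

In each twin class, identify all petals with a fixed representative along such bijections. The exchanges with the representatives generate the group $\Gamma$ of all permutations of petals that respect the classes and these identifications. The group $\Gamma$ preserves $W$, and hence maps solutions to solutions.

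\smallskip\noindent\emph{The shape of a solution.}
Suppose that $A^*$ is a solution, and let $A_2$ arise from it by erasing its global rows and columns. Its components have size at most $k$. Apply Lemma~\ref{lem:split} in both directions, with $\delta=4k+2$. A petal that is not a component of $A_2$ either lies in no such component, or lies in one that is contained in no petal. So there are at most $2\delta+2\delta k$ such petals. Call a petal \emph{regular} if it is a component of $A_2$ and not a global column of $A^*$. The number of irregular petals is bounded, and each regular petal lies within one block of $A^*$.

Consider two blocks with the same triple $(B_i,C_i,D_i)$. By the same row operations in both, we can make each of their rows meet at most one component of $D_i$. Exchanging two corresponding components then only permutes the rows of the matrix. So regular petals in corresponding positions are twins. The number of triples is bounded, and therefore so is the number of twin classes. The algorithm rejects if it finds more classes than this bound.

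Call a block \emph{regular} if its columns form a non-empty union of regular petals and $D_i$ has independent rows. A block in which $D_i$ has dependent rows yields a non-trivial combination of its rows of $A^*$ that is supported on the global columns. The combinations from different blocks are independent, so there are at most $p$ such blocks. Disregarding blocks with neither rows nor columns, the number of irregular blocks is thus bounded. The \emph{core} $Y$ consists of their columns and the global columns. It has bounded size, and it is a union of petals because its complement is.

\smallskip\noindent\emph{Sketches.}
The \emph{pattern} of a regular block lists the classes of its petals and its triple $(B_i,C_i,D_i)$. A \emph{sketch} specifies:
\begin{itemize}
\item how many petals of each class lie in $Y$; using $\Gamma$, we take these to be the first petals of the class;
\item the global columns within $Y$, the irregular blocks with their rows, the number of global rows, and their entries on $Y$;
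\item the set $\Pi$ of patterns that occur.
\end{itemize}
We enumerate all sketches that respect the format and the bounds above, and in which the matrix $D_i$ of every pattern has independent rows. Their number is bounded.

Fix a sketch, and let $\ve\nu\in\Z^\Pi$ with $\ve\nu\ge\ve1$ be a vector of multiplicities. We impose linear equations on $\ve\nu$ saying that each class supplies exactly as many petals as it has, and that the total number of rows is $\rank A$. Distributing the petals among the blocks then gives a $4$-block matrix $A(\ve\nu)$ of the required format. It is unique up to $\Gamma$ and the order of the rows, and up to these symmetries every solution arises in this way. The matrix $A(\ve\nu)$ is a solution if and only if its rows lie in $W$ and are independent. It remains to express these two conditions.

\smallskip\noindent\emph{Membership in $W$.}
The rows of irregular blocks are tested directly. The rows of a pattern are tested on one placement of that pattern outside $Y$. Any two placements differ by an element of $\Gamma$ that fixes $Y$ pointwise, so the choice does not matter. We discard the sketch if a test fails or a pattern has no placement.

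Now consider a global row $\ve g$. For a class $\tau$ with distinct petals $P$ and $P'$, let $L_\tau$ be the space of all $\ve\alpha$ such that $W$ contains the vector that equals $\ve\alpha$ on $P$, $-\ve\alpha$ on $P'$ and zero elsewhere. By symmetry, $L_\tau$ does not depend on $P$ and $P'$. Let $\bar{\ve g}$ be the average of $\ve g$ over $\Gamma$, and let $\ve g_P$ be the restriction of $\ve g$ to $P$. We claim that $\ve g\in W$ if and only if
\begin{enumerate}
\item[(a)] $\ve g_P-\ve g_{P'}\in L_\tau$ for all distinct petals $P,P'$ of each class $\tau$, and
\item[(b)] $\bar{\ve g}\in W$.
\end{enumerate}
If $\ve g\in W$, then (a) follows by subtracting from $\ve g$ its image under an exchange, and (b) follows by averaging. Conversely, under (a), the restrictions of $\ve g-\bar{\ve g}$ to the petals of $\tau$ lie in $L_\tau$ and sum to zero. On classes with a single petal they vanish. So $\ve g-\bar{\ve g}$ is a sum of vectors of the kind that define the spaces $L_\tau$, and lies in $W$. With (b), this proves the claim.

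Condition (a) depends only on the sketch, since the sketch determines which restrictions occur in each class. We discard the sketch if it fails. The class sizes are fixed, so $\bar{\ve g}$ is an affine function of $\ve\nu$, and (b) is a system of linear equations in $\ve\nu$.

\smallskip\noindent\emph{Independence.}
For each pattern, fix a basis of its matrix $D_i$. In each regular block, use the rows of the block to clear the global rows on this basis. The basis columns are then non-zero only in the rows of their own block. Hence $A(\ve\nu)$ has independent rows if and only if the modified global rows and the rows of the irregular blocks are independent.

On a regular block, the entries of these rows depend only on the pattern. On $Y$, they are affine in $\ve\nu$. Repeated columns do not affect the rank, so we keep one block of each pattern. This gives a matrix $R(\ve\nu)$ of bounded size whose entries are affine functions determined by the sketch. Let $\phi(\ve\nu)$ be the polynomial $\det(R(\ve\nu)R(\ve\nu)^{\top})$, scaled to have integer coefficients. The rows are independent if and only if $\phi(\ve\nu)\ne0$.

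All entries of $\ve\nu$ are at most $n$, so $|\phi(\ve\nu)|\le(n+1)^\eta$ for a bounded $\eta$. Since $\lcm(1,\dots,\mu)\ge2^{\mu-1}$, we have $\phi(\ve\nu)\ne0$ if and only if $\phi(\ve\nu)\not\equiv0\pmod\mu$ for some positive integer $\mu\le\eta\log_2(n+1)+2$. We enumerate $\mu$ and the residue vectors modulo $\mu$ on which $\phi$ does not vanish. There are at most $(\eta\log_2(n+1)+2)^{|\Pi|+1}$ choices, which is at most a bounded multiple of $n$.

For each choice, all conditions on $\ve\nu$ form an integer linear program in a bounded number of variables, which we solve by Lenstra's algorithm~\cite{Lenstra}. A solution for $A$ exists if and only if one of these programs is feasible, and then we output $A(\ve\nu)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
We compute solutions for $A_{[0]},A_{[1]},\dots,A_{[n]}$ in turn, starting with the empty matrix. Deleting columns preserves both the format and row-equivalence. So if some $A_{[i]}$ has no solution, neither has $A$.

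Given a solution for $A_{[i]}$, extend each of its rows to a vector of $\row(A_{[i+1]})$. If the extended rows do not span this space, add the unit vector of column $i+1$, which then belongs to it. The result is row-equivalent to $A_{[i+1]}$. Erasing the old global rows and columns, the new column and the possible new row leaves components of size at most $k$. So Lemma~\ref{lem:compress} applies. Every intermediate solution has entries in $[-a,a]$, so encoding lengths do not accumulate. \qed
\end{proof}

\section{Hardness Results}
We reduce from \textsc{Set Splitting}, which is \NP-complete~\cite{GJ}. An instance is a hypergraph $H$, and the question is whether its vertices can be $2$-colored so that every edge contains both colors. We may assume that $H$ has no empty edges and no isolated vertices. Let $q$ be the sum of its edge sizes, which we may assume to be larger than any given constant.

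\subsection{The Construction}
Put $M=2q+1$. For each pair $\{i,j\}$ of distinct elements of $[M]$, take $2q+2$ copies of $H$, and give all their vertices and edges the two \emph{labels} $i$ and $j$. All copies are disjoint. For each edge $e$ and each of its labels $i$, choose a prime $\ell(e,i)>q$, using the smallest primes that make all choices distinct.

There are variables $y$ and $z_1,\dots,z_M$, and a variable $w_v$ for each vertex $v$. A \emph{gadget} is a triple $\gamma=(v,e,i)$, where $v\in e$ and $i$ is a label of $e$. With $\ell=\ell(e,i)$, it has variables $x_{\gamma,k}$ and $x'_{\gamma,k}$ for $k\in[\ell]$, and the equations
\begin{equation}\label{eq:gadget}
x'_{\gamma,k}=w_v\quad(1\le k\le\ell),\qquad
x_{\gamma,k}=x_{\gamma,1}\quad(2\le k\le\ell),\qquad
\sum_{k=1}^{\ell}(x_{\gamma,k}-x'_{\gamma,k})=y\,.
\end{equation}
A \emph{selection} picks, for each edge $e$ and each of its labels $i$, one gadget $\gamma(e,i)=(v,e,i)$ with $v\in e$. Given a selection, we add the equations
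\begin{equation}\label{eq:demand}
z_i=\sum_{e\text{ with label }i}\bigl(x_{\gamma(e,i),1}-x'_{\gamma(e,i),1}\bigr)\qquad(i\in[M]).
\end{equation}
Let $A$ be the matrix of~\eqref{eq:gadget} and~\eqref{eq:demand} for an arbitrary selection. Its entries lie in $\{-1,0,1\}$. There are $\Oh(q^4)$ gadgets, and the primes have size $\Oh(q^4\log q)$. Hence $A$ can be built in polynomial time and has $n\le q^9$ columns.

In $\ker A$ the variables $y$ and $w_v$ are free, and the others are given by
\begin{equation}\label{eq:kernel}
x'_{(v,e,i),k}=w_v,\qquad
x_{(v,e,i),k}=w_v+\frac{y}{\ell(e,i)},\qquad
z_i=\sum_{e\text{ with label }i}\frac{y}{\ell(e,i)}\,.
\end{equation}
The selection does not appear here, so all selections give row-equivalent matrices. Let $P_v$ consist of $w_v$ and the variables of all gadgets $(v,e,i)$.

\subsection{Hardness for Incidence Treedepth}
\begin{proof}[of Theorem~\ref{thm:hard}]
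Suppose that $H$ has a valid coloring. Color each copy with its two labels, and let $\gamma(e,i)$ use a vertex of $e$ that has color $i$. Consider the incidence graph for this selection. After deleting $y$, each connected component contains at most one row of~\eqref{eq:demand}. After deleting that row, each contains at most one variable $w_v$. After deleting $w_v$, each meets at most one gadget $\gamma$. We then delete the last equation of~\eqref{eq:gadget} and the variable $x_{\gamma,1}$. What remains has components of at most two vertices. The treedepth is therefore at most $5+2=7$, and we are in case 1.

Now suppose that case 2 fails. As $n^{1/9}\le q$, some matrix $A^*$ row-equivalent to $A$ has height at most $q$ and incidence treewidth less than $q$. We show that $H$ has a valid coloring.

The columns $z_1,\dots,z_M$ are linearly independent in $A$, and hence in $A^*$. So $A^*$ has distinct rows $\ve\rho_1,\dots,\ve\rho_M$ such that $\ve\rho_i$ is non-zero at $z_i$. Let $T_i$ be the set of vertices $v$ such that $\ve\rho_i$ is non-zero somewhere on $P_v$.

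We claim that $T_i$ meets every edge $e$ with label $i$. Take the kernel vector~\eqref{eq:kernel} with $y=1$ and all $w_v=0$, and consider its inner product with $\ve\rho_i$. The prime $\ell=\ell(e,i)$ exceeds $q$, so it divides no numerator or denominator of a non-zero entry of $A^*$. Thus the term of $z_i$ has a denominator divisible by $\ell$. The inner product is zero, so the same is true of another term. By~\eqref{eq:kernel}, that term belongs to a variable $x_{(v,e,i),k}$ with $v\in e$. This proves the claim.

Since the treewidth is less than $q$, the incidence graph of $A^*$ has a set $Z$ of at most $q$ vertices whose deletion leaves at most $M/2$ of the rows $\ve\rho_1,\dots,\ve\rho_M$ in each connected component~\cite[Chapter 7]{Cygan}. At least $q+1>M/2$ of these rows avoid $Z$. So two of them, $\ve\rho_i$ and $\ve\rho_j$, lie in different connected components. Let $S$ be the set of columns in the connected component of $\ve\rho_i$.

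Let $A_2$ arise from $A^*$ by erasing $Z$. Then $S$ is a union of components of $A_2$. Let $A_1$ arise from the matrix of the system~\eqref{eq:kernel} by erasing the column $y$. Each $P_v$ is the column set of a diagonal block of $A_1$, and the kernel of this block is spanned by the all-ones vector. Hence $P_v$ is a component of $A_1$. By Lemma~\ref{lem:split}, the set $S$ splits at most $q+1$ of the sets $P_v$.

If $v\in T_i\cap T_j$, then $P_v$ contains a neighbor of $\ve\rho_i$ and a neighbor of $\ve\rho_j$. So $P_v$ meets $Z$ or is split by $S$. It follows that $|T_i\cap T_j|\le2q+1$. One of the $2q+2$ copies of $H$ with labels $i$ and $j$ therefore contains no vertex of $T_i\cap T_j$. Every edge of this copy meets both $T_i$ and $T_j$, so membership in $T_i$ is a valid coloring. \qed
\end{proof}

\begin{remark}
The system~\eqref{eq:kernel} has primal treedepth $3$ whether or not $H$ can be colored, and its entries outside the column $y$ lie in $\{-1,0,1\}$. The hardness thus comes entirely from the denominators in a single column. Theorem~\ref{thm:main} still solves programs with these matrices in polynomial time, because it does not need to remove large entries from global columns. We do not know whether the constant $7$ in Theorem~\ref{thm:hard} is optimal.
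\end{remark}

\end{document}
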